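\documentclass[11pt,parskip=half]{scrartcl}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\ftH}{\mathsf{H}}
\newcommand{\ftP}{\mathsf{P}}
\newcommand{\V}{\mathcal{V}}
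\newcommand{\Lev}{\mathcal{L}}
\newcommand{\WO}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\pot}{pot}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title{Hausdorff coalgebras with excision are ill-founded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The models of Hanson's metric set theory $\MSE$ are metric spaces which embed
  isometrically into their own Hausdorff hyperspace and contain approximations
  of all definable subsets. Hanson proved that the ordinals of an ultrametric
  model are externally ill-founded, and conjectured that this is so in every
  model. We prove the conjecture. The proof resembles the Cantor-like argument by
  which Hofmann and Nora exclude fixed points of Hausdorff functors; it produces
  in every model an internally well-ordered chain containing a copy of the
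  rationals. We then obtain the stronger form of the conjecture: the ordinals of
  every model admit a non-increasing map to $(0,1]$ with dense image. Finally,
  we show that the map which serves this purpose for ultrametric models, the
  scale of an ordinal, does not do so in general. There is a model in which the
  scale omits the interval $(u,v)$ precisely when $v\le 2u$.
\end{abstract}

\tableofcontents

\section{Introduction}

A metric space whose points are identified with some of its subsets, in such a
way that distances become Hausdorff distances, is both a coalgebra for the
Hausdorff functor and a universe of sets. Two facts delimit how many subsets such
a universe can have.
\begin{enumerate}
\item It cannot have all of them. Extending the generalised Cantor theorem of
  Dilworth and Gleason \cite{DG62}, Hofmann and Nora \cite{HN20} show that, over
  a non-trivial quantale $\V$, there is no embedding $\ftH X\to X$ of the
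  Hausdorff $\V$-category of $X$ into $X$. For the symmetric functor of closed
  subsets, compare \cite{AMM23}.
\item It can have all definable ones, up to a margin of error. This is the
  \emph{excision} scheme of Hanson's theory $\MSE$ \cite{Han23}: for every
  real-valued formula $\varphi$ and all $r<t$, some set lies between
  $\{\varphi\le r\}$ and $\{\varphi<t\}$. The theory is consistent, it has a
  universal set, and with an axiom of infinity it interprets higher-order
  arithmetic.
\end{enumerate}

Set theories with a universal set often pay for it with non-standard ordinals.
This is a classical result for Quine's New Foundations \cite{RW50}, and a related
failure of induction is known for comprehension in \L ukasiewicz logic
\cite{Haj05}. Hanson constructs models of $\MSE$ with arbitrarily large standard
ordinals, but he also proves that no \emph{ultrametric} model is a
\emph{$\beta$-model}, that is, a model which is correct about well-foundedness.
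The conjecture of \cite{Han23} is that the restriction to ultrametrics can be
dropped. It comes in two forms:
\begin{itemize}
\item the ordinals of every model of $\MSE$ are externally ill-founded;
\item the ordinals of every model of $\MSE$ admit a non-increasing map to $(0,1]$
  with dense image.
\end{itemize}
As far as we know, the ultrametric case is the best result to date. In this paper
we prove both statements (Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}).

The obvious approach to the conjecture is through the \emph{scale} $s(\alpha)$ of
an ordinal $\alpha$, the supremum of all $r$ such that $\alpha$ can be realised
by points at mutual distance at least $r$. If $s$ omitted an interval, one could
collect all order types of large scale into a set and hope for the Burali-Forti
paradox. For ultrametric models this succeeds. In general the collection has only
half the scale of its members, and what remains of the argument is compatible
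with $s$ taking just the values $2^{-n}$, and so with well-foundedness.

For this reason, in Section~\ref{sec:hierarchy} we turn to the cumulative
hierarchy, with a proof that resembles the Cantor-like
argument of \cite{HN20}. That argument takes place in a lattice of ordinary,
two-valued subsets, although the underlying space is quantale-valued. It forms
the supremum of all stages of a monotone process and then finds a stage strictly
beyond it. We work with subsets which keep a distance $r$ from their
complement, the process being the cumulative hierarchy. Going beyond a given
family of stages costs nothing in $r$, while the supremum of all stages is a set
as soon as two values of $r$ produce the same stages. So no two values do
(Theorem~\ref{thm:strict}), and the hierarchy has a different cut for every real
number in $(0,1]$. The description of the hierarchy that we use is due to Scott
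\cite{Sco74}, in the form given by Button \cite{But21}.

In Section~\ref{sec:scale} we show that the factor $2$ above is not a defect of
the method. For $0\le u<v\le 1$, there is a model in which $s$ takes no value in
$(u,v)$ if and only if $v\le 2u$ (Theorem~\ref{thm:gaps}). Thus the conjecture is
true, but the density of the scale is false. The models are ultraproducts of
finite iterates of the Hausdorff functor, and their analysis rests on an argument
from the theory of better-quasi-orders. Routine facts on uniformly discrete sets
and on ultraproducts are proved in the Appendix.

\section{Hausdorff coalgebras with excision}
\label{sec:mse}

All metrics take values in $[0,1]$, and suprema and infima are formed in $[0,1]$;
in particular, $\sup\varnothing=0$ and $\inf\varnothing=1$. We write $r^+$ for
$\max(r,0)$. For a (pseudo)metric space $(X,d)$, a point $x$ and subsets $A,B$,
put
\[
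  e(x,B)=\inf_{y\in B}d(x,y),\qquad
  \sigma(A,B)=\sup_{x\in A}e(x,B),\qquad
  \ftH d(A,B)=\max(\sigma(A,B),\sigma(B,A)).
\]
The map $\sigma$ satisfies the triangle inequality, and
\begin{equation}\label{eq:haus}
  \ftH d(A,B)=\sup_{x\in X}|e(x,A)-e(x,B)|.
\end{equation}
We denote by $\ftH X$ the space of closed subsets of $X$ with the metric
$\ftH d$. A subset is \df{$r$-discrete} if its distinct points have distance at
least $r$, and \df{uniformly discrete} if this holds for some $r>0$.

\begin{definition}[\cite{Han23}]
  A \df{metric set structure} is a complete metric space $M$ together with an
  isometric embedding $M\to\ftH M$.
\end{definition}

We identify $a\in M$ with its image in $\ftH M$, which gives a meaning to
$x\in a$, $a\subseteq b$, $e(x,a)$ and $\sigma(a,b)$. Arbitrary subsets of $M$
are called \df{classes}, and the word \df{set} is reserved for those which are
elements of $M$. Both $e$ and $\sigma$ are non-expansive in each variable.

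\begin{definition}[\cite{Han23}]
  The \df{formulas} of a metric set structure $M$ form the smallest family of
  maps $M^n\to[0,1]$ ($n\in\N$) which contains $d$ and is closed under
  \begin{itemize}
  \item permuting, identifying and adding variables, and substituting elements of
    $M$ for variables;
  \item composition with maps $[0,1]^m\to[0,1]$ built from affine maps by $\max$
    and $\min$;
  \item the quantifiers $\sup_x$, $\inf_x$, $\sup_{x\in y}$ and $\inf_{x\in y}$.
  \end{itemize}
  We call $M$ a \df{model} (of $\MSE$) if it satisfies \df{excision}: for every
  formula $\varphi(x)$ and all reals $r<t$, there is a set $b$ with
  \[
    \{x\mid\varphi(x)\le r\}\subseteq b\subseteq\{x\mid\varphi(x)<t\}.
  \]
\end{definition}

\begin{remark}
  The formulas of \cite{Han23} take values in arbitrary bounded intervals. They
  differ from ours by an affine change of values, which does not affect excision.
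\end{remark}

By induction, every formula is Lipschitz for the maximum metric on $M^n$. A
property of tuples is \df{decided} on $D\subseteq M^n$ if some formula takes, on
$D$, the value $0$ where the property holds and the value $1$ where it fails. It
is enough to find a formula and numbers $r<t$ such that the value is at most $r$
in the first case and at least $t$ in the second. Decided properties are closed
under Boolean operations and under quantification over the elements of a set.

A map $F\colon D\to M$ is \df{definable} if $d(z,F(y))$ agrees with a formula on
$M\times D$. Definable maps can be substituted into formulas since, if $\varphi$
is $L$-Lipschitz, then
\[
  \varphi(F(y))=\inf_z\min\bigl(1,\varphi(z)+L\cdot d(z,F(y))\bigr).
\]

\begin{assumption}
  Except in Section~\ref{sec:small} and Proposition~\ref{prop:ultra}, $M$ denotes
  an arbitrary model.
\end{assumption}

The next two lemmas are forms of the comprehension principle for definable
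classes of \cite{Han23}; see \cite{BBHU08} for the underlying notion of
definability.

\begin{lemma}\label{lem:approx}
  Let $D$ be a closed class. Assume that, for every $\varepsilon>0$, there are a
  formula $\varphi$ vanishing on $D$ and some $\delta>0$ such that
  $\varphi(x)<\delta$ implies $e(x,D)\le\varepsilon$. Then $D$ is a set.
\end{lemma}
\begin{proof}
  Excision provides sets $b_n\supseteq D$ with $\ftH d(b_n,D)\le 2^{-n}$. They
  form a Cauchy sequence in $M$, whose limit $b$ satisfies $\ftH d(b,D)=0$.
\end{proof}

\begin{lemma}\label{lem:comp}
  \begin{enumerate}
  \item A closed class $D$ is a set whenever $e(-,D)$ is a formula. In
    particular, $M$, all finite classes and the union of two sets are sets.
  \item If a property $P$ is decided on a set $c$, then $\{x\in c\mid P(x)\}$ is
    a set.
  \item Let $b$ be a set and $F\colon b\to M$ a map such that $e(x,F(y))$ agrees
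    with a formula on $M\times b$. Then $F$ is definable and the closure of its
    image is a set. This applies to $F(y)=\{x\in c\mid P(x,y)\}$ whenever $P$ is
    decided on $c\times b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion is a special case of Lemma~\ref{lem:approx}. If $\chi$
  decides $P$, then $\{x\in c\mid P(x)\}$ is closed and has the distance function
  $\inf_{z\in c}\max(d(x,z),\chi(z))$; this also works with a further variable
  $y$. In the third assertion, $F$ is definable by \eqref{eq:haus}, and the
  distance from $z$ to its image is $\inf_{y\in b}d(z,F(y))$.
\end{proof}

\begin{definition}
  A \df{chain} is a set $h$ whose elements are linearly ordered by inclusion. A
  uniformly discrete chain $h$ is \df{well-ordered} if every non-empty \emph{set}
  $F\subseteq h$ has a least element. For $c\in h$ we put
  $h_{<c}=\{a\in h\mid a\subsetneq c\}$.
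\end{definition}

In a $\beta$-model, every non-empty sub\emph{class} of a well-ordered chain would
have a least element too.

\section{The cumulative hierarchy of a model}
\label{sec:hierarchy}

In this section we build a cumulative hierarchy inside $M$ out of sets for which
membership is two-valued, and we show that it is ill-founded.

\subsection{Histories and levels}

We begin with a quantitative form of the observation behind Russell's paradox.

\begin{lemma}\label{lem:russell}
  For every set $a$, $e(a,a)\ge\inf_{x\in a}e(x,x)$.
\end{lemma}
\begin{proof}
  For $x\in a$ we have $d(a,x)\ge\sigma(a,x)\ge e(x,x)$.
\end{proof}

Let $0<r\le 1$. A set $a$ is \df{$r$-isolated} if $e(x,a)\in\{0\}\cup[r,1]$ for
all $x\in M$. In this case also $\sigma(x,a)\in\{0\}\cup[r,1]$ for all $x$.
Consequently, the class of $r$-isolated sets is $r$-discrete, and the properties
``$x\in a$'' and ``$x\subseteq a$'' are decided for arbitrary $x$ and
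$r$-isolated $a$. For a class $D$ we write
\[
  \pot(D)=\{x\in M\mid x\subseteq c\text{ for some }c\in D\}.
\]

\begin{definition}
  An \df{$r$-history} is a set $h$ such that, for every $a\in h$,
  \begin{enumerate}[label=(H\arabic*)]
  \item\label{H1} $a$ is $r$-isolated;
  \item\label{H2} $e(x,x)\ge r$ for all $x\in a$;
  \item\label{H3} $a=\pot(a\cap h)$.
  \end{enumerate}
  An \df{$r$-level} is an element of an $r$-history. We denote the class of
  $r$-levels by $\Lev_r$, and put $\Lev=\bigcup_{r>0}\Lev_r$.
\end{definition}

Clearly, $\Lev_t\subseteq\Lev_r$ for $r\le t$. By \ref{H3}, every level $a$ is
\df{potent}: $x\subseteq y\in a$ implies $x\in a$.

\begin{example}
  The finite stages $\varnothing$, $\{\varnothing\}$,
  $\{\varnothing,\{\varnothing\}\},\dots$ of the usual cumulative hierarchy are
  $1$-levels. The set $h=\{M\}$ satisfies \ref{H1} and \ref{H3}, and is excluded
  only by \ref{H2}.
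\end{example}

\begin{lemma}\label{lem:union}
  Every set which is a union of $r$-histories is an $r$-history.
\end{lemma}
\begin{proof}
  Let $h$ be such a set and $a\in h_0\subseteq h$, where $h_0$ is an $r$-history.
  Then $a=\pot(a\cap h_0)\subseteq\pot(a\cap h)\subseteq a$ because $a$ is
  potent.
\end{proof}

\begin{lemma}\label{lem:next}
  If $h$ is an $r$-history, then $\pot(h)$ is an $r$-level which does not belong
  to $h$.
\end{lemma}
\begin{proof}
  The formula $\inf_{c\in h}\sigma(x,c)$ is non-expansive in $x$, takes values in
  $\{0\}\cup[r,1]$, and vanishes precisely on $a=\pot(h)$. Hence $a$ is an
  $r$-isolated set. Every $x\in a$ is a subset of some $c\in h$, so that
  $e(x,x)\ge r$ by \ref{H2} and Lemma~\ref{lem:russell}. A second application of
  that lemma gives $a\notin a$. Since $h\subseteq a$, it follows that
  $a\notin h$.

  It remains to verify \ref{H3} for $h'=h\cup\{a\}$. For $a$ it holds because
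  $a\cap h'=h$. For $b\in h$ we have
  $b=\pot(b\cap h)\subseteq\pot(b\cap h')\subseteq b$.
\end{proof}

The following proof is the one of \cite{Sco74,But21}. We have to make sure that
the classes which occur in it are sets, and \ref{H2} takes the place of the
Russell set used there.

\begin{proposition}\label{prop:wo}
  Every $r$-history $h$ is an $r$-discrete well-ordered chain. For $a,b\in h$,
  $a\subsetneq b$ if and only if $a\in b$.
\end{proposition}
\begin{proof}
  We first show that every non-empty set $F\subseteq h$ has a \emph{minimal}
  element, meaning some $a\in F$ with $a\cap F=\varnothing$. The class
  $c=\bigcap F$ is a set since membership in it is decided. If $F$ had no minimal
  element, then for each $a\in F$ we would find $a'\in a\cap F$, and
  $c\subseteq a'\in a$ would give $c\in a$. Thus $c\in c$, contradicting
  \ref{H2}.

  Next, every $a\in h$ is transitive. Transitivity is decided on $h$ by means of
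  $\sup_{x\in a}\sigma(x,a)$, so otherwise there is a minimal counterexample $a$.
  Let $y\in x\in a$, and choose $c\in a\cap h$ with $x\subseteq c$. Since $c$ is
  transitive, $y\subseteq c\in a$. Hence $y\in a$, and $a$ is transitive after
  all.

  Call $a,b\in h$ comparable if $a\in b$, $a=b$ or $b\in a$; this is decided on
  $h\times h$. Suppose that there are incomparable elements. Let $a$ be minimal
  among those which are incomparable with some element of $h$, and let $b$ be
  minimal among those which are incomparable with $a$. If $x\in a$, then
  $x\subseteq c$ for some $c\in a\cap h$, and $c$ is comparable with $b$. Both
  $c=b$ and $b\in c$ would give $b\in a$; hence $c\in b$, and so $x\in b$. If
  $x\in b$, then $x\subseteq c$ for some $c\in b\cap h$, and $c$ is comparable
  with $a$. As before, $c\in a$ and so $x\in a$. Therefore $a=b$, a
  contradiction.

  Finally, $a\in b$ implies $a\subsetneq b$ by transitivity and \ref{H2}. The
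  converse follows from comparability, and minimal elements are least elements.
\end{proof}

\begin{corollary}\label{cor:initial}
  The class $\Lev$ is linearly ordered by inclusion, and every history is an
  initial segment of $\Lev$.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:union}, any two levels belong to a common history. Let $h$ be
  a history and let $b\in\Lev$ be contained in some element of $h$. Let $c$ be
  the least element of the set $\{c\in h\mid b\subseteq c\}$. If $b\neq c$, then
  $b\in c$, and \ref{H3} gives $c'\in c\cap h$ with $b\subseteq c'$. This is
  impossible, so $b=c\in h$.
\end{proof}

\subsection{A Cantor-like argument}

Lemma~\ref{lem:next} steps beyond any set of stages. The similar argument of
\cite{DG62,HN20} also needs the supremum of all stages, which there comes
from the completeness of a lattice of subsets. Here its place is taken by the
fact that approximate histories are close to exact ones.

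\begin{lemma}\label{lem:stable}
  For every $r\in(0,1]$ there is a formula $\theta_r(h)$ which vanishes on all
  $r$-histories and has the following property. If
  $\theta_r(h)<\varepsilon\le r/4$, then there is an $(r-3\varepsilon)$-history
  $h^\circ$ with $d(h,h^\circ)\le\varepsilon$.
\end{lemma}
\begin{proof}
  Put $p(x,a,h)=\inf_{c\in h}\max(e(c,a),\sigma(x,c))$, and let $\theta_r(h)$ be
  the supremum over $a\in h$ of the maximum of
  \begin{align}
    &\sup_x\min\bigl(e(x,a),(r-e(x,a))^+\bigr),\label{eq:t1}\\
    &\sup_{x\in a}\,(r-e(x,x))^+,\label{eq:t2}\\
    &\sup_x\bigl|\min(e(x,a),r)-\min(p(x,a,h),r)\bigr|.\label{eq:t3}
  \end{align}
  If $h$ is an $r$-history and $a\in h$, then $p(x,a,h)$ is $0$ for
  $x\in\pot(a\cap h)$ and at least $r$ otherwise. Hence $\theta_r(h)=0$.

  Assume now that $\theta_r(h)<\varepsilon\le r/4$. By \eqref{eq:t1}, for
  $a\in h$ and $x\in M$, either $e(x,a)<\varepsilon$ or $e(x,a)>r-\varepsilon$.
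  Therefore
  \[
    a^\circ=\{x\mid e(x,a)<\varepsilon\}
  \]
  is an $(r-2\varepsilon)$-isolated set with $d(a,a^\circ)\le\varepsilon$. The
  class $h^\circ=\{a^\circ\mid a\in h\}$ is uniformly discrete, hence closed, and
  it is a set by Lemma~\ref{lem:comp}. Clearly $d(h,h^\circ)\le\varepsilon$. Each
  $x\in a^\circ$ is within $\varepsilon$ of some $y\in a$, and \eqref{eq:t2}
  gives $e(x,x)\ge e(y,y)-2\varepsilon>r-3\varepsilon$.

  To prove \ref{H3}, let $a,c\in h$. We have $\sigma(x,c)\le\varepsilon$ if
  $x\subseteq c^\circ$, and $\sigma(x,c)>r-\varepsilon$ otherwise. Moreover,
  $c\in a^\circ$ if and only if $c^\circ\in a^\circ$, because
  $d(c,c^\circ)\le\varepsilon<r-2\varepsilon$. It follows that
  \[
    p(x,a,h)\le\varepsilon\quad\text{if }x\in\pot(a^\circ\cap h^\circ),
    \qquad
    p(x,a,h)\ge r-\varepsilon\quad\text{otherwise.}
  \]
  Since \eqref{eq:t3} is less than $\varepsilon<r-2\varepsilon$, the first case
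  occurs exactly when $x\in a^\circ$.
\end{proof}

\begin{theorem}\label{thm:strict}
  If $0<r<t\le 1$, then $\Lev_t\subsetneq\Lev_r$.
\end{theorem}
\begin{proof}
  Suppose that $\Lev_t=\Lev_r$. The formula
  \[
    \varphi(x)=\inf_h\max(\theta_t(h),e(x,h))
  \]
  vanishes on $\Lev_t$. If $\varphi(x)<\varepsilon\le\min(t/4,(t-r)/3)$, then by
  Lemma~\ref{lem:stable} the point $x$ is within $2\varepsilon$ of
  $\Lev_{t-3\varepsilon}\subseteq\Lev_r=\Lev_t$. The class $\Lev_t$ is
  $t$-discrete and therefore closed, so it is a set by Lemma~\ref{lem:approx}. By
  Lemma~\ref{lem:union} it is a $t$-history. Now Lemma~\ref{lem:next} provides a
  $t$-level outside $\Lev_t$, which is absurd.
\end{proof}

We arrive at the first form of Hanson's conjecture.

\begin{theorem}\label{thm:main}
  For every $r\in(0,1)$, every model of $\MSE$ contains an $r$-discrete
  well-ordered chain into which $(\Q,<)$ embeds. In particular, $\MSE$ has no
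  $\beta$-models.
\end{theorem}
\begin{proof}
  For $a\in\Lev$ put $\rho(a)=\sup\{t\mid a\in\Lev_t\}$. By
  Corollary~\ref{cor:initial} each $\Lev_t$ is an initial segment of $\Lev$, so
  $\rho$ is non-increasing. Its image is dense in $(0,1]$ by
  Theorem~\ref{thm:strict}.

  Choose $t\in(r,1)$, a level $a\in\Lev_r\setminus\Lev_t$ and an $r$-history $h$
  with $a\in h$. Then $h$ is an $r$-discrete well-ordered chain by
  Proposition~\ref{prop:wo}. All $t$-levels are below $a$ and thus belong to $h$.
  Take a countable dense subset $D$ of $(t,1)$ consisting of values of $\rho$,
  and for each $q\in D$ a level $a_q$ with $\rho(a_q)=q$. Then $q\mapsto a_q$ is
  an order-reversing injection of $D$ into $h$.
\end{proof}

A strictly decreasing sequence in a well-ordered chain cannot form a set. This
gives a variation on the non-existence of fixed points: in the presence of
excision, even countable subsets are missed.

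\begin{corollary}
  For every $r\in(0,1)$, every model of $\MSE$ has a countable $r$-discrete
  subclass which is not a set.
\end{corollary}

\begin{remark}
  The ill-foundedness of $h$ is witnessed by a formula. Indeed, by
  Corollary~\ref{cor:initial}, for $a\in h$,
  \[
    \rho(a)=\inf_{c\in h,\ c\subseteq a}
    \min\Bigl(\,\inf_{x\notin c}e(x,c),\ \inf_{x\in c}e(x,x)\Bigr),
  \]
  and the side conditions are decided.
\end{remark}

\section{The scale of an ordinal}
\label{sec:scale}

Two uniformly discrete chains are \df{isomorphic} if there is an order
isomorphism between them whose graph is a set (see the Appendix). The
\df{ordinals} of $M$ are the isomorphism types of uniformly discrete well-ordered
chains. They form a linearly ordered collection $\Ord(M)$, in which the
predecessors of the type of $h$ are the types of the chains $h_{<c}$
(Proposition~\ref{prop:ord}). By Theorem~\ref{thm:main}, $\Ord(M)$ is
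ill-founded.

\begin{definition}
  The \df{scale} of an ordinal $\alpha$ is
  \[
    s(\alpha)=\sup\{r\in(0,1]\mid\alpha\text{ is the type of an $r$-discrete
      chain}\}.
  \]
\end{definition}

The map $s\colon\Ord(M)\to(0,1]$ is non-increasing. In this section we determine
the intervals which it can omit.

\subsection{Large gaps do not occur}

\begin{lemma}\label{lem:near}
  Two $t$-discrete chains $h,h'$ with $d(h,h')<t/2$ are isomorphic.
\end{lemma}
\begin{proof}
  Put $\delta=d(h,h')$. Each $a\in h$ has exactly one $a'\in h'$ with
  $d(a,a')\le\delta$, all other elements of $h'$ being at distance at least
  $t-\delta>\delta$, and \emph{vice versa}. So $a\mapsto a'$ is a bijection whose
  graph is decided. If $a\subsetneq c$ and $c'\subseteq a'$, then
  $t\le\sigma(c,a)\le d(c,c')+d(a',a)\le2\delta$, which is false. Hence the
  bijection preserves the order.
\end{proof}

\begin{lemma}\label{lem:chain}
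  For every $r\in(0,1]$ there is a formula $\gamma_r(h)$ which vanishes on all
  $r$-discrete chains and has the following property. If
  $\gamma_r(h)<\varepsilon\le r/4$, then there is an $(r-2\varepsilon)$-discrete
  chain $h^*$ with $d(h,h^*)\le\varepsilon$.
\end{lemma}
\begin{proof}
  Put
  \[
    \gamma_r(h)=\sup_{a,c\in h}\max\Bigl(\min\bigl(\sigma(a,c),\sigma(c,a)\bigr),\
    \min\bigl(\sigma(a,c),(r-\sigma(a,c))^+\bigr)\Bigr).
  \]
  This vanishes on $r$-discrete chains. If $\gamma_r(h)<\varepsilon\le r/4$,
  then on $h\times h$ either $\sigma(a,c)<\varepsilon$ or
  $\sigma(a,c)>r-\varepsilon$. The first alternative, written $a\preceq c$, is a
  total preorder, and it is decided by some formula $\chi(a,c)$. Let $a^*$ be the
  closure of $\bigcup\{c\in h\mid c\preceq a\}$. Its distance function is
  $\inf_{c\in h}\max(e(x,c),\chi(c,a))$, so $a^*$ is a set. We have
  $a\subseteq a^*$ and $d(a,a^*)\le\varepsilon$. If $c\preceq a$, then
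  $c^*\subseteq a^*$; otherwise
  \[
    \sigma(c^*,a^*)\ge\sigma(c,a)-\sigma(a^*,a)>r-2\varepsilon.
  \]
  By Lemma~\ref{lem:comp}, $h^*=\{a^*\mid a\in h\}$ is as required.
\end{proof}

The next proof is a version of the Burali-Forti paradox. Representing order types
by sets of chains follows the treatment of ordinals in \cite{Han23}.

\begin{proposition}\label{prop:large}
  If $0\le u<v\le1$ and $v>2u$, then $s$ takes a value in $(u,v)$.
\end{proposition}
\begin{proof}
  Suppose not, and fix $r$ with $2u<r<v$. Write $\WO_t$ for the class of
  $t$-discrete well-ordered chains. By our supposition,
  \begin{equation}\label{eq:gap}
    \text{for $t>u$, every element of $\WO_t$ is isomorphic to an element of
      $\WO_r$.}
  \end{equation}
  By Lemma~\ref{lem:transfer}, there are formulas $\omega(h)$ and $\psi(h,h')$
  which decide, for $(r/2)$-discrete chains, whether $h$ is well-ordered and
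  whether $h$ is isomorphic to $h'_{<c}$ for some $c\in h'$. Let $L\ge1$ be a
  Lipschitz constant for both. Choose $\varepsilon>0$ with $\varepsilon\le r/4$,
  $L\varepsilon\le1/4$ and $r/2-3\varepsilon>u$, and put $t=r-2\varepsilon$.

  By excision, there is a set $W$ with
  \[
    \WO_r\subseteq W\subseteq
    \{w\mid\max(\gamma_r(w),\omega(w))<\varepsilon\}.
  \]
  For each $w\in W$ choose a $t$-discrete chain $w^*$ within $\varepsilon$ of
  $w$, taking $w^*=w$ if $w\in\WO_r$. Then
  $\omega(w^*)<\varepsilon+L\varepsilon<1$, so $w^*\in\WO_t$. Let $|w|$ be the
  type of $w^*$. Since $\psi(w,w')$ differs from $\psi(w^*,w'^*)$ by at most
  $1/4$, the relation $|w|<|w'|$ is decided on $W\times W$. Therefore
  \[
    Z(w)=\{w'\in W\mid |w'|<|w|\}
  \]
  is a definable map on $W$. If $|w|<|w'|$, then $Z(w)\subsetneq Z(w')$. In fact
  $w\in Z(w')$, and by Lemma~\ref{lem:near}
  \[
    e(w,Z(w))\ge t/2-2\varepsilon=r/2-3\varepsilon.
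  \]
  Hence $\Omega=\{Z(w)\mid w\in W\}$ is a set, and it is an
  $(r/2-3\varepsilon)$-discrete chain.

  For $h\in\WO_r$, the map $c\mapsto Z(h_{<c})$ is definable on $h$, and it is an
  isomorphism from $h$ onto $\Omega_{<Z(h)}$. By \eqref{eq:gap}, every element of
  $\Omega$ has the form $Z(h)$ with $h\in\WO_r$. So all chains $\Omega_{<Z}$ are
  well-ordered, and then so is $\Omega$. Applying \eqref{eq:gap} once more,
  $\Omega$ is isomorphic to some $h\in\WO_r$, and thus to $\Omega_{<Z(h)}$. This
  contradicts Proposition~\ref{prop:ord}.
\end{proof}

\begin{remark}
  If $M$ is ultrametric, then Lemma~\ref{lem:near} holds with $t$ in place of
  $t/2$. The proof above then shows that $s$ has dense image, which recovers the
  ultrametric theorem of \cite{Han23}.
\end{remark}

We can now prove the second form of the conjecture.

\begin{corollary}\label{cor:dense}
  For every model $M$ of $\MSE$, there is a non-increasing map
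  $\Ord(M)\to(0,1]$ with dense image.
\end{corollary}
\begin{proof}
  Let $\beta$ be the type of a chain as in Theorem~\ref{thm:main}. By
  Proposition~\ref{prop:large} with $u=0$, the scale takes arbitrarily small
  values. So we can choose ordinals $\alpha_n$ ($n\in\N$) with
  $\alpha_{n+1}\ge\alpha_n+\beta$ and $s(\alpha_{n+1})<2^{-n}$. As $s$ is
  positive, this sequence is cofinal. Each interval $[\alpha_n,\alpha_{n+1})$
  contains a copy of $\Q$, which we index in reverse order by the rationals in
  $(2^{-n-1},2^{-n})$. Altogether we obtain an order-reversing injection
  $q\mapsto\xi_q$, with cofinal image, from a dense subset $D$ of $(0,1)$ into
  $\Ord(M)$. The map
  \[
    \alpha\longmapsto\sup\{q\in D\mid\alpha\le\xi_q\}
  \]
  is positive and non-increasing, and it sends $\xi_q$ to $q$.
\end{proof}

\subsection{Small gaps do occur}
\label{sec:small}

\begin{assumption}
  In this subsection $u$ and $v$ are reals with $0<u<v\le1$ and $v\le2u$.
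\end{assumption}

We construct a model in which $s$ omits $(u,v)$. As in the models of
\cite{Han23}, we place a metric space at the bottom of a tower of power sets and
let distances fade slowly along the tower. What is specific to our model is the
choice of that space: it has $v$-discrete subsets of every finite size, but no
infinite subset with all distances above $u$.

Let $X_0$ consist of a point $*$ together with disjoint finite \df{blocks}, one
of each positive size. Distinct points of the same block have distance $v$, and
all other pairs of distinct points have distance $u$. Since $v\le2u$, this is a
metric $d_0$. We put
\[
  X_{k+1}=\ftP X_k\qquad\text{and}\qquad d_{k+1}=\ftH d_k,
\]
where $\ftP$ denotes the full power set. The proof of the following lemma is the
shift argument of better-quasi-order theory \cite{NW65}.

\begin{lemma}\label{lem:ramsey}
  No $X_k$ has an infinite subset whose distinct points all have
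  $d_k$-distance greater than $u$.
\end{lemma}
\begin{proof}
  For a finite non-empty $S\subseteq\N$, let $S^-$ and $S^+$ be obtained by
  removing its largest and its smallest element, respectively. For $m\ge1$ and an
  infinite $I\subseteq\N$, call a map $f$ from the $m$-element subsets of $I$ to
  $X_k$ \emph{bad} if $d_k(f(S^-),f(S^+))>u$ for all $(m+1)$-element subsets $S$
  of $I$. We show by induction on $k$ that there are no bad maps; the case $m=1$
  gives the lemma.

  Let $f$ be a bad map into $X_0$. Then $f(S^-)$ and $f(S^+)$ are always distinct
  points of one block. Any two $m$-element subsets of $I$ can be moved, by $m$
  steps of the form $S^-\mapsto S^+$, to a common subset lying above both. So all
  values of $f$ are in the same finite block. By Ramsey's theorem $f$ is constant
  on the $m$-element subsets of some infinite set, a contradiction.

  Let $f$ be a bad map into $X_{k+1}$. For each $S$, one of $f(S^-)$ and $f(S^+)$
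  has an element $g(S)$ at distance greater than $u$ from all elements of the
  other. By Ramsey's theorem we may assume that $g(S)$ is always taken from
  $f(S^-)$, or always from $f(S^+)$. Let $T\subseteq I$ have $m+2$ elements, and
  put $R=(T^-)^+=(T^+)^-$. In the first case $g(T^+)\in f(R)$, while $g(T^-)$ has
  distance greater than $u$ from all elements of $f(R)$. In the second case the
  roles of $T^-$ and $T^+$ are exchanged. Either way, $g$ is a bad map into
  $X_k$.
\end{proof}

Define $\pi_0\colon X_1\to X_0$ by $\pi_0(\{x\})=x$, and $\pi_0(B)=*$ if $B$ is
not a singleton. This map is surjective. It is also non-expansive, since non-zero
distances in $X_1$ are at least $u$ and $\pi_0$ produces the distance $v$ only
from two singletons at distance $v$. Let $\pi_{k+1}\colon X_{k+2}\to X_{k+1}$ be
the direct image map of $\pi_k$, and let $p_k\colon X_k\to X_0$ be the composite
$\pi_0\cdots\pi_{k-1}$. All these maps are surjective and non-expansive, and
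$p_{k+1}(B)=\pi_0(p_k[B])$.

For $\lambda\in(0,1)$, we define metrics $\delta_k$ on $X_k$ by $\delta_0=d_0$
and
\[
  \delta_{k+1}(B,B')=
  \max\bigl(d_0(p_{k+1}B,p_{k+1}B'),\ \lambda\cdot\ftH\delta_k(B,B')\bigr).
\]
The factor $\lambda$ makes the recursion contractive, as in the solution of
metric domain equations \cite{AR89}.

\begin{lemma}\label{lem:tower}
  For all $k\in\N$, $x,y\in X_k$ and $B,B'\subseteq X_k$,
  \begin{enumerate}
  \item $d_0(p_kx,p_ky)\le\delta_k(x,y)\le d_k(x,y)$;
  \item $|\delta_k(\pi_kB,\pi_kB')-\ftH\delta_k(B,B')|\le\lambda^k+(1-\lambda)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion follows by induction, as $p_k$ is non-expansive. It gives
  \[
    d_0(p_{k+1}B,p_{k+1}B')\le\ftH d_0(p_k[B],p_k[B'])\le\ftH\delta_k(B,B'),
  \]
  and so $\lambda\cdot\ftH\delta_k\le\delta_{k+1}\le\ftH\delta_k$. It remains to
  see that
  \[
    |\delta_k(\pi_kB,\pi_kB')-\delta_{k+1}(B,B')|\le\lambda^k.
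  \]
  This is trivial for $k=0$. For $k+1$, the two maxima to be compared have the
  same first entry. Their second entries are $\lambda$ times the Hausdorff
  distances for the pseudometrics $\delta_k(\pi_k-,\pi_k-)$ and $\delta_{k+1}$ on
  $X_{k+1}$, and these pseudometrics differ by at most $\lambda^k$ by the
  induction hypothesis.
\end{proof}

For $j\ge2$, take $\lambda=1-1/j$ and $k$ with $\lambda^k\le1/j$. Let $Y_j$ be
the space $(X_k,\delta_k)$, and let $\kappa_j\colon\ftP Y_j\to Y_j$ be $\pi_k$.
By Lemma~\ref{lem:tower}, the surjection $\kappa_j$ changes distances by at most
$2/j$. Hence, by Proposition~\ref{prop:ultra}, the ultraproduct $M$ of the spaces
$Y_j$ along a free ultrafilter $\U$ is a model of $\MSE$.

\begin{proposition}\label{prop:small}
  In this model, every $t$-discrete chain with $t>u$ is isomorphic to a
  $v$-discrete chain.
\end{proposition}
\begin{proof}
  Let $h=\prod_\U B_j$ be such a chain, and fix $t'$ with $u<t'<t$. Let $F_j$ be
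  a maximal $t'$-discrete subset of $B_j$. It is finite by
  Lemmas~\ref{lem:ramsey} and~\ref{lem:tower}. Every element of $h$ has distance
  at most $t'<t$ from $\prod_\U F_j\subseteq h$, so $h=\prod_\U F_j$.

  For $x\in Y_j$ choose $E_x\subseteq Y_j$ with $\kappa_j(E_x)=x$, and put
  $\sigma_j(x,y)=\sigma(E_x,E_y)$. Then
  $\sigma([x_j],[y_j])=\lim_\U\sigma_j(x_j,y_j)$. If $x_j$ and $y_j$ are distinct
  points of $F_j$ for almost all $j$, then $[x_j]$ and $[y_j]$ are distinct
  elements of $h$. So one of $\sigma([x_j],[y_j])$ and $\sigma([y_j],[x_j])$ is
  $0$, and the other is at least $t$. Consequently, for almost all $j$ and all
  distinct $x,y\in F_j$, one of $\sigma_j(x,y)$ and $\sigma_j(y,x)$ is less than
  $t/4$ and the other is greater than $3t/4$. For these $j$, the relation
  $\sigma_j(x,y)<t/4$ is a linear order on $F_j$. Let
  $x_{j,1},\dots,x_{j,n_j}$ be the increasing enumeration.

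  Lifting a block along $p_k$ and using Lemma~\ref{lem:tower}, we find points
  $y_{j,1},\dots,y_{j,n_j}$ of $Y_j$ at mutual distance at least $v$. Put
  \[
    z_{j,i}=\kappa_j(\{y_{j,1},\dots,y_{j,i}\})
    \qquad\text{and}\qquad
    h'=\prod\nolimits_\U\{z_{j,1},\dots,z_{j,n_j}\}.
  \]
  If $i_j<i'_j$ for almost all $j$, then $[x_{j,i_j}]\subsetneq[x_{j,i'_j}]$ and
  $[z_{j,i_j}]\subsetneq[z_{j,i'_j}]$, the last two sets being at distance at
  least $v$. Hence $h'$ is a $v$-discrete chain, and
  $[x_{j,i_j}]\mapsto[z_{j,i_j}]$ is an order isomorphism $h\to h'$. Its graph is
  a set: it is the ultraproduct of the collections of pairs
  $\langle x_{j,i},z_{j,i}\rangle$, formed in $Y_j$ by means of $\kappa_j$.
\end{proof}

In this model $s(\alpha)>u$ implies $s(\alpha)\ge v$. Together with
Proposition~\ref{prop:large}, we obtain:

\begin{theorem}\label{thm:gaps}
  Let $0\le u<v\le1$. There is a model of $\MSE$ in which the scale takes no
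  value in $(u,v)$ if and only if $v\le2u$.
\end{theorem}

\begin{example}
  For $u=1/2$ and $v=1$ we get a model in which every ordinal of scale greater
  than $1/2$ has scale $1$. The chains of Theorem~\ref{thm:main} with $r>1/2$ are
  then ill-founded although the scale is constant along them.
\end{example}

Theorem~\ref{thm:gaps} concerns one interval at a time. We have not determined
which families of intervals can be omitted simultaneously.

\appendix
\section{Appendix}

Here we supply the standard facts used in Section~\ref{sec:scale}. Ordinary
mathematics on uniformly discrete sets is developed at length in \cite{Han23}; we
include what is needed to keep the paper self-contained.

We use Wiener's pair $\langle x,y\rangle=\{\{\{x\},\varnothing\},\{\{y\}\}\}$.
Since $\varnothing$ has distance $1$ from every other set,
\[
  d(\langle x,y\rangle,\langle x',y'\rangle)=\max(d(x,x'),d(y,y')).
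\]
By \eqref{eq:haus}, the map $(x,y)\mapsto\{x,y\}$ is definable, and hence so is
pairing. For $r$-discrete sets $h$ and $h'$, the class $h\times h'$ of pairs is
$r$-discrete and has the distance function
$\inf_{x\in h}\inf_{y\in h'}d(z,\langle x,y\rangle)$, so it is a set. A relation
between $h$ and $h'$ is \df{internal} if its graph is a set. By
Lemma~\ref{lem:comp}, this happens exactly when it is decided on $h\times h'$. In
particular, definable maps between uniformly discrete sets are internal, and
internal relations are closed under composition, inversion and restriction to
subsets.

\begin{lemma}\label{lem:transfer}
  Let $r>0$. For $r$-discrete chains $h$ and $h'$, the map $(h,c)\mapsto h_{<c}$
  is definable, and the properties ``$h$ is well-ordered'', ``$h$ is isomorphic
  to $h'$'' and ``$h$ is isomorphic to $h'_{<c}$ for some $c\in h'$'' are
  decided.
\end{lemma}
\begin{proof}
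  For elements $a,c$ of an $r$-discrete chain, $d(a,c)$ and $\sigma(a,c)$ lie in
  $\{0\}\cup[r,1]$. So equality and inclusion are decided, and $e(x,h_{<c})$ is a
  formula as in Lemma~\ref{lem:comp}. Let $k$ stand for $h$ or $h\times h'$. For
  $x\in k$ and a set $b\subseteq k$, also $e(x,b)\in\{0\}\cup[r,1]$. The three
  properties are built from these atomic ones by Boolean operations and by
  quantifiers over elements and over subsets of $k$. Only the last kind of
  quantifier needs attention.

  Let $\varphi(b)$ be an $L$-Lipschitz formula deciding a property of subsets of
  $k$, and put $K=\max(L,4/r)$. We claim that
  \[
    \inf_b\min\bigl(1,\varphi(b)+K\cdot\sigma(b,k)\bigr)
  \]
  is the minimum of $\varphi$ over the subsets of $k$. Sets $b$ with
  $\sigma(b,k)\ge r/4$ contribute the value $1$. If $\delta=\sigma(b,k)<r/4$,
  then each $x\in k$ has $e(x,b)\le\delta$ or $e(x,b)\ge r-\delta$. Thus
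  $b'=\{x\in k\mid e(x,b)\le\delta\}$ is a set with $d(b,b')\le\delta$, and
  $\varphi(b)+K\delta\ge\varphi(b')$.
\end{proof}

\begin{proposition}\label{prop:ord}
  Let $h$ and $h'$ be uniformly discrete well-ordered chains.
  \begin{enumerate}
  \item There is no $c\in h$ such that $h$ is isomorphic to $h_{<c}$.
  \item Either $h$ and $h'$ are isomorphic, or one of them is isomorphic to a
    segment $h_{<c}$ or $h'_{<c}$ of the other.
  \item The ordered sum of $h$ and $h'$ is isomorphic to a uniformly discrete
    well-ordered chain.
  \end{enumerate}
\end{proposition}
\begin{proof}
  If $f\colon h\to h$ is internal and strictly increasing, then the set
  $\{c\in h\mid f(c)\subsetneq c\}$ has no least element and is therefore empty.
  This proves the first assertion.

  By Lemma~\ref{lem:transfer}, the relation ``$h_{<c}$ is isomorphic to
  $h'_{<c'}$'' is internal. By the first assertion it is an order isomorphism
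  between initial segments of $h$ and $h'$. These cannot both be proper, because
  the least elements outside them would then be related.

  Finally, $k=(\{\varnothing\}\times h)\cup(\{\{\varnothing\}\}\times h')$ is
  uniformly discrete, and the order of the sum is an internal linear order on $k$
  in which every non-empty subset has a least element. By Lemma~\ref{lem:comp},
  sending $x\in k$ to the set of its predecessors is an internal isomorphism onto
  a uniformly discrete chain.
\end{proof}

We turn to ultraproducts (see \cite{BBHU08}). Let $(Y_j)$ be a sequence of
non-empty metric spaces and $\U$ a free ultrafilter on the index set. The
ultraproduct is the complete metric space of classes $[x_j]$ of sequences, with
$d([x_j],[y_j])=\lim_\U d(x_j,y_j)$. For subsets $B_j\subseteq Y_j$ we put
\[
  \prod\nolimits_\U B_j=\{[x_j]\mid\lim\nolimits_\U e(x_j,B_j)=0\}.
\]
This subset is closed, and its points are those with representatives in $B_j$ for
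almost all $j$. Suprema and infima over it of a function of the form
$[x_j]\mapsto\lim_\U\varphi_j(x_j)$ are the limits of the suprema and infima of
$\varphi_j$ over $B_j$. In particular, $e$, $\sigma$ and the Hausdorff distance
are computed as limits along $\U$.

\begin{proposition}\label{prop:ultra}
  Let $\kappa_j\colon\ftP Y_j\to Y_j$ be surjections such that
  \[
    \sup_{B,B'\subseteq Y_j}|d(\kappa_jB,\kappa_jB')-\ftH d(B,B')|
    \longrightarrow0.
  \]
  Then the ultraproduct $M$ of the spaces $Y_j$ is a model of $\MSE$, with the
  embedding $M\to\ftH M$ given by $[\kappa_jB_j]\mapsto\prod_\U B_j$.
\end{proposition}
\begin{proof}
  Every point of $M$ has the form $[\kappa_jB_j]$, and the distance between
  $[\kappa_jB_j]$ and $[\kappa_jB'_j]$ equals $\lim_\U\ftH d(B_j,B'_j)$. So the
  embedding is well defined and isometric. By induction, every formula $\varphi$
  is the limit along $\U$ of maps $\varphi_j\colon Y_j^n\to[0,1]$. In the step
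  for a quantifier bounded by $y$, one quantifies in $Y_j$ over a chosen subset
  $E_y$ with $\kappa_j(E_y)=y$. For a formula $\varphi(x)$ and $r<t$, the set
  \[
    \prod\nolimits_\U\{x\in Y_j\mid\varphi_j(x)\le(r+t)/2\}
  \]
  witnesses excision.
\end{proof}

\end{document}
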